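\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Var}{Var}

\title{Unimodality of antichain polynomials of Boolean lattices and products of Peck posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ding and Dong conjectured that the antichain polynomial of a connected Peck poset is log-concave, hence unimodal. Chen, Dong and Tang found counterexamples. We show that unimodality is restored by taking products. For each $t$, all but finitely many products of bounded self-dual Peck posets with at most $t$ elements each have unimodal antichain polynomials. In particular, the numbers of antichains of the Boolean lattice $\cB_n$, counted by size, are unimodal for all large $n$. The same holds for products of many chains or minuscule posets of bounded size, and for high powers of the counterexamples themselves. The coefficients are strictly log-concave outside an initial segment of vanishing relative length, and strictly increasing on that segment. The polynomials are neither palindromic nor real-rooted, and the bound on the size of the factors cannot be dropped.
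\end{abstract}
\tableofcontents

\section{Introduction}

For a finite poset $P$, let $a_j=a_j(P)$ count the antichains of $P$ with $j$ elements. The generating function
\[
\cN_P(x)=\sum_{j\ge0}a_jx^j
\]
is the \emph{antichain polynomial} of $P$, and its degree $w(P)$ is the \emph{width} of $P$.

For the Boolean lattice $\cB_n=[2]^n$, evaluating this polynomial at $x=1$ is Dedekind's problem. It was solved asymptotically by Korshunov~\cite{Kor} and again by Sapozhenko~\cite{Sap}. Jenssen, Malekshahian and Park~\cite{JMP} determined $a_j(\cB_n)$ up to a factor $1+o(1)$ when $j/w(\cB_n)$ is bounded away from zero. Jenssen, Park and Sarantis~\cite{JPS} found the asymptotic number of antichains of $[3]^n$, and Falgas-Ravry, R\"aty and Tomon~\cite{FRT} found the asymptotics of its logarithm for all hypergrids $[t]^n$.

We are interested in the shape of the sequence $(a_j)$. It is \emph{unimodal} if it weakly increases and then weakly decreases, and \emph{log-concave} if $a_j^2\ge a_{j-1}a_{j+1}$ throughout. A graded poset is \emph{Peck} if its rank numbers are symmetric and unimodal and, for every $k$, no union of $k$ antichains is larger than the $k$ largest ranks together. A poset is \emph{bounded} if it has a least element $\hat0$ and a greatest element $\hat1$.

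\begin{conj}[{Ding and Dong~\cite[Conjecture C]{DD}}]\label{conj}
The antichain polynomial of every connected Peck poset is log-concave, and hence unimodal.
\end{conj}

The known positive cases rest on explicit formulas or on real zeros. The main example is $[2]\times[m]\times[n]$, treated in~\cite{Jiang,DingDing,CDT}. Chen, Dong and Tang~\cite{CDT} proved that, for a connected minuscule poset $P$, the polynomial $\cN_{[k]\times P}(x)$ is real-rooted whenever it is palindromic. They also disproved Conjecture~\ref{conj}. If $A_s$ is an $s$-element antichain, then the ordinal sum $P_{k,s}=[k]\oplus A_s\oplus[k]$ is Peck, and its antichain polynomial $(1+x)^s+2kx$ need not be unimodal.

This leaves the question open for the standard Peck posets. To our knowledge, unimodality was not known even for $\cB_n$. The estimates of~\cite{JMP} do not decide it: consecutive coefficients near the peak have ratio $1+o(1)$, and the range $j=o(w(\cB_n))$ is not covered. Our main result answers the question for products with many factors.

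\begin{thm}\label{thm:main}
For every $t\ge2$ there is an $n_0$ with the following property. Let $n\ge n_0$ and $P=Q_1\times\cdots\times Q_n$, where each $Q_i$ is a bounded Peck poset with $2\le|Q_i|\le t$. Suppose that $P$ is self-dual or has even rank. Then $\cN_P(x)$ is unimodal. More precisely, with $N=w(P)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_j<a_{j+1}$ for $0\le j\le 2n^{-1/5}N$;
\item $a_j^2>a_{j-1}a_{j+1}$ for $n^{-1/5}N\le j\le N-1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
The antichain polynomial is unimodal for
\begin{enumerate}[label=\textup{(\roman*)}]
\item all sufficiently large Boolean lattices;
\item all but finitely many products of chains, or more generally of connected minuscule posets, with at most $t$ elements in each factor, for each fixed $t$;
\item all sufficiently high powers of any fixed bounded self-dual Peck poset, such as $P_{k,s}$.
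\end{enumerate}
\end{cor}

Thus these posets satisfy the unimodality assertion of Conjecture~\ref{conj}, and they satisfy all but a vanishing proportion of its inequalities. We do not prove log-concavity for $j<n^{-1/5}N$, and we do not compute $n_0$.

For part (ii) of Theorem~\ref{thm:main} we start from the expansion of $\cN_P(x)$ around a maximum antichain in~\cite[Theorem~2.1]{CDT}. We read it as a polymer model and control it by Sapozhenko's containers and the cluster expansion, as in~\cite{JP,JMP,JPS}. The container lemmas of those papers need degree conditions that fail here. We replace them by an almost uniform fractional matching between consecutive ranks. For hypergrids, matchings of this kind were constructed by a different method in~\cite{FRT}. Part (i) concerns antichains that may spread over many ranks, and needs a separate argument. We cover every antichain by a few others, and deduce that the ratio $a_{j+1}/a_j$ cannot fall quickly.

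The paper is arranged as follows. Section~\ref{sec:shadows} contains the shadow estimates. Section~\ref{sec:upper} proves log-concavity of the upper coefficients, and Section~\ref{sec:lower} proves monotonicity of the lower ones. In Section~\ref{sec:cons} we deduce the main results and show that $n_0$ must depend on $t$. Three technical proofs are deferred to Appendix~\ref{app}.

\section{Shadows in products of Peck posets}\label{sec:shadows}

From now on $P$ is as in Theorem~\ref{thm:main} and $n$ is large. The letters $c$ and $C$ denote positive constants depending only on $t$, which may change from line to line. Logarithms are natural.

Write $\rho$ for the rank function, $P_s$ for the elements of rank $s$, $R$ for the rank of $P$, and $r=\lfloor R/2\rfloor$. A product of Peck posets is Peck~\cite{Can,PSS}, so $N=|P_r|$. Also $n\le R<tn$ and $2^n\le|P|\le tnN$.

The dual of $P$ satisfies the same hypotheses, so we only study ranks $s$ with $r\le s<R$. Let $\Sigma_s$ be the bipartite graph of cover relations between $P_s$ and $P_{s+1}$. Its degrees are at most $tn$. Every element of rank at least $r$ has at least $cn$ coordinates different from $\hat0$, and hence at least $cn$ lower covers. For $S\subseteq P_{s+1}$, let $\Delta S\subseteq P_s$ be its lower shadow.

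\subsection{Flows and fractional matchings}

We begin with a flow on a single factor. Flows with this divergence appear in the study of the variance of a poset; see~\cite{Engel}.

\begin{lem}\label{lem:flow}
Let $Q$ be a bounded Peck poset of rank $h\ge1$. There are positive numbers $\phi(a,b)$, indexed by the cover relations $a\lessdot b$, such that $\phi^-(a)=\sum_{b\lessdot a}\phi(b,a)$ and $\phi^+(a)=\sum_{b\gtrdot a}\phi(a,b)$ satisfy
\begin{equation}\label{eq:flow}
\phi^-(a)-\phi^+(a)=2\rho(a)-h,
\qquad
\sum_{a\in Q}\phi^-(a)\bigl(2\rho(a)-h-1\bigr)=0.
\end{equation}
\end{lem}

\begin{proof}
For $i<h/2$, the elements of rank $i$ can be matched to elements of rank $h-i$ above them. Otherwise Hall's theorem gives an antichain inside these two ranks that is larger than either. Together with the $h-2i-1$ ranks between them, it would violate the Peck property.

Send $h-2i$ units of flow from each element of rank $i$ to its partner along a saturated chain. For $i=0$, spread the flow evenly over all maximal chains, so that every cover relation carries positive flow. The first identity is clear. The second holds because $\sum_{m=i+1}^{h-i}(2m-h-1)=0$ along each chain used.
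\end{proof}

These flows combine into a fractional matching in $\Sigma_s$.

\begin{lem}\label{lem:weights}
The edges $u\gtrdot v$ of $\Sigma_s$ have weights $\psi(u,v)\in[c/n,C/n]$ such that $\sum_v\psi(u,v)=1$ for all $u\in P_{s+1}$ and, for all $v\in P_s$,
\[
\sum_u\psi(u,v)\le
\begin{cases}
1-c/n,&R\ne2s+1,\\
1+Cn^{-3/2},&R=2s+1.
\end{cases}
\]
\end{lem}

\begin{proof}
See Appendix~\ref{app:weights}.
\end{proof}

We call $\sum_u\psi(u,v)$ the \emph{load} of $v$.

\subsection{Shadow inequalities and containers}

Call a nonempty set $S\subseteq P_{s+1}$ \emph{admissible} if $R\ne2s+1$ or $|S|\le N/2$.

\begin{lem}\label{lem:iso}
Let $S\subseteq P_{s+1}$ be admissible, and put $g=|\Delta S|$ and $\tau=g-|S|$. Then
\[
g\ge cn,\qquad |S|\le\frac{Cg\log g}{n},\qquad \tau\ge\frac{cg}{n},\qquad \tau\ge cn.
\]
\end{lem}

\begin{proof}
The first bound is the degree bound above.

For the second, let $\xi$ be uniform on $V=S\cup\Delta S$. A line in a coordinate direction that contains $m$ points of $V$ contains at most $tm\log m$ cover relations of $V$. Writing $\mathsf H$ for entropy, we see that $V$ spans at most
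\[
t|V|\sum_i\mathsf H(\xi_i\mid\xi_{i'},\,i'\ne i)\le t|V|\,\mathsf H(\xi)=t|V|\log|V|
\]
cover relations. It spans at least $cn|S|$ of them, and $|V|\le3g$ by Lemma~\ref{lem:weights}.

If $R\ne2s+1$, the third bound follows by summing the loads over $\Delta S$. The case $R=2s+1$ is proved in Appendix~\ref{app:odd}. The last bound follows from the first two when $g\le n^4$, and from the third when $g>n^4$.
\end{proof}

The \emph{distance} between two elements of $P$ is the number of coordinates in which they differ. A set $S\subseteq P_{s+1}$ is \emph{linked} if it is connected when elements at distance at most $2$ are joined. It is \emph{closed} if it contains every $u\in P_{s+1}$ with $\Delta\{u\}\subseteq\Delta S$. We shall use the standard fact that a graph of maximum degree $d$ has at most $(ed)^m$ connected $m$-sets containing a given vertex.

\begin{lem}\label{lem:cont}
Fix $z\in P_s$ and integers $g>n^4$ and $\tau\ge1$. There are families $\cC_1,\cC_2$ of subsets of $P_{s+1}$ such that
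\begin{enumerate}[label=\textup{(\roman*)}]
\item every admissible closed linked $S$ with $z\in\Delta S$, $|\Delta S|=g$ and $|S|=g-\tau$ lies in a member of $\cC_1\cup\cC_2$;
\item $\log|\cC_1|\le C\tau n^{-1/2}\log n$, and its members have size at most $g-\tau n^{-1/4}/3$;
\item $\log|\cC_2|\le C\tau n^{-1/4}\log n$, and its members have size $g-\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app:cont}.
\end{proof}

\section{Log-concavity of the upper coefficients}\label{sec:upper}

Throughout this section $x\ge n^{-1/5}$, and
\[
\ell=\log(1+x),\qquad\lambda=\ell n^{-3/2},\qquad p=\frac{x}{1+x},\qquad\sigma^2=Np(1-p).
\]
Note that $\ell\ge n^{-1/5}/2$. All estimates are uniform in $x$.

\subsection{Polymers above a rank}

For a set $B$ of elements of rank greater than $s$, let $\Gamma_s(B)$ be the set of elements of $P_s$ that lie below an element of $B$. Join $y,y'\in B$ when $\Gamma_s(\{y\})$ and $\Gamma_s(\{y'\})$ meet. An \emph{$s$-polymer} is a nonempty antichain $\gamma$ above rank $s$ that is connected in this graph. Put
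\[
g(\gamma)=|\Gamma_s(\gamma)|,\qquad
\omega(\gamma)=\frac{x^{|\gamma|}}{(1+x)^{g(\gamma)}},\qquad
S(\gamma)=\{u\in P_{s+1}:\Delta\{u\}\subseteq\Gamma_s(\gamma)\}.
\]
We call $\gamma$ \emph{admissible} if $S(\gamma)$ is admissible.

The set $S(\gamma)$ is closed and has shadow $\Gamma_s(\gamma)$. It is also linked. To see this, take $y\in\gamma$ and fix a maximal chain in each interval $[\hat0,y_i]$. An element of rank $s+1$ below $y$ can be moved onto these chains one coordinate at a time, without changing ranks. A rank of a product of chains is linked, so the elements of rank $s+1$ below $y$ form a linked set. The claim follows because two upper covers of one element are at distance at most $2$.

\begin{prop}\label{prop:poly}
For $r\le s<R$ and $z\in P_s$,
\begin{equation}\label{eq:poly}
\sum_{\gamma}\omega(\gamma)e^{2\lambda g(\gamma)}\le e^{-c\ell n},
\end{equation}
where the sum is over admissible $s$-polymers with $z\in\Gamma_s(\gamma)$. Moreover, every admissible $s$-polymer satisfies $|\gamma|\le g(\gamma)-cn$.
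\end{prop}

\begin{proof}
For $U\subseteq P_m$, let $P(U)$ consist of $U$ and all $y$ of rank greater than $m$ with $\Gamma_m(\{y\})\subseteq U$. We use downward induction on $s$, with the hypothesis
\begin{equation}\label{eq:ind}
\cN_{P(U)}(x)\le(1+x)^{|U|}e^{|U|/n^3}\qquad\text{for all }U\subseteq P_{s+1}.
\end{equation}
This is trivial for $s=R-1$. Assume it for some $s$. An $s$-polymer with $S(\gamma)\subseteq U$ is an antichain of $P(U)$. So the polymers with $g(\gamma)=g$ and $S(\gamma)\subseteq U$ have total weight at most $e^{\ell(|U|-g)+|U|/n^3}$.

Let $W(g)$ be the total weight of the polymers in \eqref{eq:poly} with $g(\gamma)=g$. By Lemma~\ref{lem:iso}, $W(g)=0$ for $g<cn$. If $g\le n^4$, then $|S(\gamma)|\le Cg\log n/n$. Since $S(\gamma)$ is linked and contains an upper cover of $z$, there are at most $\exp(Cg\log^2n/n)$ choices for it. Hence $W(g)\le e^{-\ell g/2}$.

If $g>n^4$, apply Lemma~\ref{lem:cont} for each $\tau\ge cg/n$. This gives
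\[
W(g)\le e^{g/n^3}\sum_{\tau\ge cg/n}
\Bigl(e^{C\tau n^{-1/2}\log n-\ell\tau n^{-1/4}/3}+e^{C\tau n^{-1/4}\log n-\ell\tau}\Bigr)
\le e^{-c\ell gn^{-5/4}}.
\]
Multiplying by $e^{2\lambda g}$ and summing over $g$ proves \eqref{eq:poly}, with a constant independent of $s$.

Now let $s>r$, so that every $s$-polymer is admissible, and let $U\subseteq P_s$. Classify the antichains of $P(U)$ by their part $B$ above rank $s$, and split $B$ into polymers. This gives
\[
\frac{\cN_{P(U)}(x)}{(1+x)^{|U|}}=\sum_B\frac{x^{|B|}}{(1+x)^{|\Gamma_s(B)|}}
\le\exp\Bigl(\sum_{\Gamma_s(\gamma)\subseteq U}\omega(\gamma)\Bigr)\le e^{|U|/n^3},
\]
which completes the induction.

Letting $x\to\infty$ in \eqref{eq:ind} shows that $P(U)$ has width at most $|U|$. Thus $|\gamma|\le|S(\gamma)|$, and the last assertion follows from Lemma~\ref{lem:iso}.
\end{proof}

\subsection{Expansion around a middle rank}

For $B\subseteq P\setminus P_r$, let $\Gamma(B)$ be the set of elements of $P_r$ comparable with an element of $B$. Given an antichain $A$, split $A\setminus P_r$ into components by joining elements whose sets $\Gamma$ meet. No element below $P_r$ is joined to one above it. So each component is an $r$-polymer of $P$ or an $(R-r)$-polymer of the dual of $P$.

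From now on, a \emph{polymer} is an admissible polymer of one of these two kinds. Two polymers are \emph{compatible} if their sets $\Gamma$ are disjoint. A union of pairwise compatible polymers is an antichain, because a maximal chain through two comparable elements meets $P_r$.

Let $\cA$ be the family of antichains all of whose components are admissible. When $R$ is even, every antichain lies in $\cA$. We have
\[
\sum_{A\in\cA}x^{|A|}=(1+x)^N\,\Xi,\qquad \Xi=\sum\prod_\gamma\omega(\gamma),
\]
where the last sum is over sets of pairwise compatible polymers.

Let $\mu$ be the probability measure on $\cA$ proportional to $x^{|A|}$. Summing over the polymers of $A$, define
\[
H=\sum_\gamma g(\gamma),\qquad Y=\sum_\gamma y(\gamma),\qquad y(\gamma)=|\gamma|-p\,g(\gamma).
\]
Given the polymers, $|A\cap P_r|$ is binomial with parameters $N-H$ and $p$. In particular, the conditional mean of $|A|$ is $Np+Y$.

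We use the theorem of Koteck\'y and Preiss~\cite{KP} in the following form. A \emph{cluster} $\mathbf c$ is a tuple of polymers whose incompatibility graph is connected. Its weight $\omega(\mathbf c)$ is the product of the weights of its entries, times the Ursell coefficient of that graph. Other functions of polymers are extended to clusters additively. Write $\nsim$ for incompatibility. If $a,d\ge0$ satisfy
\[
\sum_{\gamma'\nsim\gamma}|\omega(\gamma')|e^{a(\gamma')+d(\gamma')}\le a(\gamma)\qquad\text{for all }\gamma,
\]
then $\log\Xi=\sum_{\mathbf c}\omega(\mathbf c)$ converges absolutely. Moreover, the sum of $|\omega(\mathbf c)|e^{d(\mathbf c)}$ over clusters having an entry incompatible with $\gamma$ is at most $a(\gamma)$.

\begin{lem}\label{lem:moments}
Under $\mu$ we have $\Prob(H>N/n)\le e^{-N/n^3}$, $|\E Y|\le\sigma^2/n$ and $\Var Y\le\sigma^2/n$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be twice the right side of \eqref{eq:poly}, and note that $\varepsilon\le\lambda/n^2$. By Proposition~\ref{prop:poly},
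\[
\E e^{\lambda H}\le\exp\Bigl(\sum_\gamma\omega(\gamma)e^{\lambda g(\gamma)}\Bigr)\le e^{\varepsilon N}.
\]
Markov's inequality gives the first claim.

For each $z\in P_r$, add an artificial polymer of weight zero with $\Gamma=\{z\}$. By Proposition~\ref{prop:poly}, the Koteck\'y--Preiss condition holds with $a=\varepsilon g$ and $d=\lambda g$. Summing its conclusion over the artificial polymers gives
\[
\sum_{\mathbf c}|\omega(\mathbf c)|e^{\lambda g(\mathbf c)}\le\varepsilon N.
\]
Since $|y(\gamma)|\le g(\gamma)$, the weights $\omega e^{\theta y}$ satisfy the condition with $d=0$ for $|\theta|\le\lambda$. Therefore
\[
\log\E e^{\theta Y}=\sum_{\mathbf c}\omega(\mathbf c)\bigl(e^{\theta y(\mathbf c)}-1\bigr).
\]
Differentiating at $\theta=0$ gives $|\E Y|\le\varepsilon N/\lambda$ and $\Var Y\le2\varepsilon N/\lambda^2$. Both are at most $\sigma^2/n$, because $\varepsilon=2(1+x)^{-cn}$ and $\sigma^2=Nx(1+x)^{-2}$.
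\end{proof}

Let $X$ be the size of a random antichain chosen from \emph{all} antichains with probability proportional to $x^{|A|}$. Put $\kappa=1$ if $R$ is even and $\kappa=2$ if $R$ is odd. The next lemma is the only place where self-duality is used.

\begin{lem}\label{lem:two}
The law of $X$ is within total variation distance $Ce^{-N/n^3}$ of the law of $|A|$ under $\mu$. Moreover, there is a constant $c_1>0$ such that $a_{N-i}=\kappa\binom Ni$ for $0\le i\le c_1n$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:poly}, a member of $\cA$ that is not contained in $P_r$ has at most $N-cn$ elements. This settles the case of even $R$.

Let $R$ be odd, and let $\cA'$ be the image of $\cA$ under an order-reversing bijection of $P$. It is the analogue of $\cA$ for $P_{r+1}$, and has the same generating function. Write $H'$ for the analogue of $H$.

We claim that every antichain $A$ lies in $\cA\cup\cA'$. Let $A^+$ be the part of $A$ above rank $r$, and let $A^-=A\setminus A^+$. Let $S^+$ consist of the $u\in P_{r+1}$ all of whose lower covers lie below elements of $A^+$. Let $S^-$ consist of the $v\in P_r$ all of whose upper covers lie above elements of $A^-$. If some $v\in S^-$ were below some $u\in S^+$, then $v$ would lie below an element of $A^+$. An upper cover of $v$ would then witness a relation between $A^-$ and $A^+$, which is impossible. So $S^+\cup S^-$ is an antichain, and one of its two parts has size at most $N/2$. Accordingly $A\in\cA$ or $A\in\cA'$. This proves the claim, and with it the formula for $a_{N-i}$.

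It remains to bound $\mu(\cA\cap\cA')$. A subset of $P_r$ is no larger than its upper shadow, so $|A\cap P_r|\le H'$ on $\cA\cap\cA'$. Every member of $\cA\cap\cA'$ therefore satisfies $H>N/n$, or $H'>N/n$, or both $H\le N/n$ and $|A\cap P_r|\le N/n$. By Lemma~\ref{lem:moments}, symmetry and the Chernoff bound, each of these three events has $\mu$-measure at most $e^{-N/n^3}$.
\end{proof}

\subsection{A local estimate}

The last step is a Fourier argument of the kind used by Odlyzko and Richmond~\cite{OR}.

\begin{prop}\label{prop:lc}
For $n^{-1/5}N\le j\le N-1$ we have $a_j^2>a_{j-1}a_{j+1}$. Moreover, uniformly for $n^{-1/5}N\le j\le N-c_1n/2$,
\begin{equation}\label{eq:curv}
\log\frac{a_j^2}{a_{j-1}a_{j+1}}=(1+o(1))\frac{N}{j(N-j)}.
\end{equation}
\end{prop}

\begin{proof}
For $j>N-c_1n/2$, the inequality follows from Lemma~\ref{lem:two}. So it suffices to prove \eqref{eq:curv} along an arbitrary sequence of posets and indices with $n\to\infty$.

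The mean $\E_\mu|A|=Np+\E Y$ is continuous in $x$. By Lemma~\ref{lem:moments}, it is less than $n^{-1/5}N$ at $x=n^{-1/5}$, and it tends to $N$ as $x\to\infty$. Choose $x$ so that it equals $j$. Then $|j-Np|\le\sigma^2/n$, and hence $\sigma^2\sim j(N-j)/N\to\infty$.

Under $\mu$, the variable $|A|-j$ is the sum of $Y-\E Y$ and a centered binomial variable with $N-H$ trials. By Lemmas~\ref{lem:moments} and~\ref{lem:two}, $(X-j)/\sigma$ therefore converges to a standard normal variable. Conditioning on the polymers also shows that $f(\theta)=\E e^{\mathrm i\theta(X-j)}$ satisfies
\[
|f(\theta)|\le e^{-c\sigma^2\theta^2}+Ce^{-N/n^3}\qquad(|\theta|\le\pi).
\]
The last term is $o(\sigma^{-4})$. Put $p_m=\Prob(X=m)$. Fourier inversion gives
\[
p_j=\frac1{2\pi}\int_{-\pi}^{\pi}f(\theta)\,d\theta,\qquad
p_j^2-p_{j-1}p_{j+1}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}f(\theta)f(\theta')\bigl(1-\cos(\theta-\theta')\bigr)\,d\theta\,d\theta'.
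\]
Substitute $\theta=u/\sigma$ and $\theta'=v/\sigma$. By dominated convergence, $\sigma p_j\to(2\pi)^{-1/2}$ and
\[
\sigma^4(p_j^2-p_{j-1}p_{j+1})\longrightarrow
\frac1{4\pi^2}\iint_{\mathbb R^2}e^{-(u^2+v^2)/2}\,\frac{(u-v)^2}{2}\,du\,dv=\frac1{2\pi}.
\]
Thus $1-p_{j-1}p_{j+1}/p_j^2\sim\sigma^{-2}$. Since $p_m$ is proportional to $a_mx^m$, this is \eqref{eq:curv}.
\end{proof}

\section{Monotonicity of the lower coefficients}\label{sec:lower}

\subsection{Covering by few antichains}

Fix $j$ with $n^3\le j\le2n^{-1/5}N$, and put $\Lambda=\log(N/j)$. Then $\frac16\log n\le\Lambda\le Cn$. The next lemma uses the fingerprints of Kleitman and Winston~\cite{KW}. The additional point is that order convexity bounds the height of what remains.

\begin{lem}\label{lem:cover}
There are an integer $K$ with $\Lambda\le K\le C\Lambda$ and a family of at most $e^{Cj/n^2}$ tuples $(T,W_1,\dots,W_K)$ with the following properties. In each tuple, $|T|\le j/n^3$ and every $W_h$ is an antichain. Every antichain of $P$ is contained in $T\cup W_1\cup\dots\cup W_K$ for one of the tuples.
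\end{lem}

\begin{proof}
Put $d=n^3|P|/j$, so that $\log d\le C\Lambda$. For $T\subseteq P$, let $F(T)$ be the set of elements outside $T$ that are incomparable with every element of $T$. If $u\le v$ both lie in $F(T)$, then so does the whole interval $[u,v]$. Let $W_h$ be the set of $v\in F(T)$ for which the longest chain in $F(T)$ with top $v$ has $h$ elements. This is an antichain determined by $T$.

Given an antichain $A$, start with $T=\varnothing$. As long as some $v\in A\setminus T$ has at least $d$ elements of $F(T)$ weakly below it, add $v$ to $T$. Each step removes at least $d$ elements from $F(T)$. So at the end $|T|\le j/n^3$, and there are at most $(|P|+1)^{j/n^3}\le e^{Cj/n^2}$ possibilities for $T$.

Let $v\in A\setminus T$, say $v\in W_h$. There is a $u\in F(T)$ below $v$ with $\rho(v)-\rho(u)\ge h-1$. These two elements differ in at least $(h-1)/t$ coordinates. Hence $2^{(h-1)/t}\le|[u,v]|<d$, and so $h\le C\Lambda$.
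\end{proof}

Each union in Lemma~\ref{lem:cover} has at most $2KN$ elements. Together with $a_j\ge\binom Nj$, this gives
\begin{equation}\label{eq:crude}
\log a_j\ge j\Lambda,\qquad \log a_i\le i\Lambda+Cj\log K\quad(j/2\le i\le j).
\end{equation}
The same lemma shows that one small ratio of consecutive coefficients forces many earlier ratios to be small on average. Put $q=\lfloor j/(4K)\rfloor$.

\begin{lem}\label{lem:slow}
Let $j/2\le i\le j$ and $\beta\ge1$. If $a_{i+1}\le\beta a_i$, then $a_i\le(\beta K^2)^q\,a_{i-q}$.
\end{lem}

\begin{proof}
The average number of elements that can be added to an $i$-element antichain is $(i+1)a_{i+1}/a_i\le\beta(j+1)$. So at least $a_i/2$ such antichains $A$ admit at most $2\beta(j+1)$ additions.

For each of these, take a tuple from Lemma~\ref{lem:cover}. Since $|A\setminus T|\ge j/4$, some $W_h$ contains a $q$-element subset $A'$ of $A$. Let $F$ be the set of elements of $W_h$ that can be added to $A\setminus A'$. Because $W_h$ is an antichain, every element of $F\setminus A'$ can be added to $A$ itself. Hence $A'\subseteq F$ and $|F|\le q+2\beta(j+1)\le3\beta j$.

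The set $F$ is determined by the tuple, the index $h$ and the antichain $A\setminus A'$. As $q\ge j/(8K)$, we obtain
\[
a_i\le2Ke^{Cj/n^2}\,a_{i-q}\,(24e\beta K)^q.
\]
Finally, $2Ke^{Cj/n^2}\le2^q$ because $q\ge cj/n$ and $j\ge n^3$, and $48e\le K$ for large $n$.
\end{proof}

\subsection{The lower coefficients increase}

\begin{prop}\label{prop:inc}
For $0\le j\le2n^{-1/5}N$ we have $a_j<a_{j+1}$.
\end{prop}

\begin{proof}
Two independent uniform elements of $P$ are equal or comparable with probability at most $2(3/4)^n$. So for $j<n^3$,
\[
a_{j+1}\ge\frac{|P|^{j+1}}{2(j+1)!}>\frac{|P|^j}{j!}\ge a_j.
\]

Now let $j\ge n^3$, and suppose that $a_{j+1}\le a_j$. Put $m=\lfloor j/\sqrt\Lambda\rfloor$ and $\alpha=3q^{-1}\log K$. For large $n$ we have $2q\le m\le j/2$. Choose an integer $y\in[0,m]$ that maximizes
\[
\log a_{j-y}+\alpha y^2,
\]
and put $i=j-y$. Then $a_{i+1}\le e^{2\alpha y}a_i$. This follows from maximality if $y\ge1$, and from our assumption if $y=0$. Lemma~\ref{lem:slow} now gives
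\[
\log a_i-\log a_{i-q}\le q(2\alpha y+2\log K).
\]
If $y+q\le m$, maximality would give
\[
\log a_i-\log a_{i-q}\ge\alpha\bigl((y+q)^2-y^2\bigr)=q(2\alpha y+3\log K),
\]
a contradiction. Hence $y>m-q\ge m/2$.

Comparing $y$ with $0$ gives $\log a_j\le\log a_{j-y}+\alpha y^2$. By \eqref{eq:crude},
\[
\tfrac12m\Lambda\le y\Lambda\le Cj\log K+\alpha m^2\le Cj\log K,
\]
where the last step uses $\alpha\le24K\log K/j$ and $K\le C\Lambda$. Thus $\sqrt\Lambda\le C\log\Lambda$. This is false for large $n$, since $\Lambda\ge\frac16\log n$.
\end{proof}

\section{Consequences and limitations}\label{sec:cons}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are Propositions~\ref{prop:inc} and~\ref{prop:lc}. The ratio $a_{j+1}/a_j$ exceeds $1$ on the first range and decreases on the second. The two ranges overlap, so the sequence is unimodal.
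\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Chains and connected minuscule posets are bounded, self-dual and Peck~\cite{Pro}. So is $P_{k,s}$, by~\cite[Proposition~5.2]{CDT}. Products of self-dual posets are self-dual, and one-element factors may be discarded. Up to isomorphism, only finitely many products have fewer than $n_0$ nontrivial factors of size at most $t$.
\end{proof}

\begin{rem}
For large $n$, these polynomials are neither palindromic nor real-rooted. By Lemma~\ref{lem:two}, palindromicity would force $\kappa=1$ and $|P|=a_1=a_{N-1}=N$. The same lemma shows that the $N$ zeros have sum $-N$ and that their squares have sum $N$. If they were real, they would all equal $-1$, and again $|P|=N$. So Theorem~\ref{thm:main} cannot be obtained from Newton's inequalities.
\end{rem}

\subsection{The size of the factors must be bounded}

The example of~\cite{CDT} survives multiplication by any fixed poset. Taking $B=\cB_{n-1}$ below shows that no $n_0$ works for all $t$.

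\begin{prop}
Let $B$ be a nonempty finite poset. For all large $k$, the antichain polynomial of $P_{k,6}\times B$ is not unimodal.
\end{prop}

\begin{proof}
Put $b=|B|$, and regard the product as $b$ copies of $P_{k,6}$. An antichain meets each copy in a single element of one of the two chains, or in a subset of $A_6$. Using only the lower chains, ordered against a linear extension of $B$, gives $a_b\ge\binom kb$.

Let $e\in\{1,2\}$. Consider the antichains with $e+1$ elements of $A_6$ in one copy and a chain element in every other copy. They number $\binom6{e+1}M$, where $M$ does not depend on $e$ and $\binom k{b-1}\le M=O(k^{b-1})$. For the lower bound, let the special copy correspond to a minimal element of $B$. Every other antichain of size $b+e$ has at most $b-2$ chain elements, so there are $O(k^{b-2})$ of those. Hence $a_{b+1}\sim15M$ and $a_{b+2}\sim20M$, and $a_b>a_{b+1}<a_{b+2}$ for large $k$.
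\end{proof}

\appendix
\section{Technical shadow estimates}\label{app}

\subsection{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

Fix a flow from Lemma~\ref{lem:flow} for each isomorphism type of factor. A cover relation of $P$ changes one coordinate, and we give it the corresponding value of $\phi$. Then $\phi^\pm(v)=\sum_i\phi^\pm(v_i)$ and $\phi^-(v)-\phi^+(v)=2\rho(v)-R$.

Put $k=2s+1-R\ge0$. Fix $v\in P_s$ and write $D=\phi^-(v)$. Then
\[
cn\le D\le Cn,\qquad\phi^+(v)=D-k+1,\qquad\phi^-(u)=D+O(1)\quad(u\gtrdot v).
\]
If $k$ exceeds a suitable constant, take $\psi(u,v)=\phi(v,u)/\phi^-(u)$. The load of $v$ is then at most $(D-k+1)/(D-C)\le1-c/n$.

Now let $k=O(1)$. We tilt these weights towards vertices with typical coordinates. Split $[n]$ into halves $I$ and $J$, with sizes differing by at most one. Split each half into classes according to the isomorphism type of $Q_i$. For a class $\theta$ with factor $Q_\theta$ and for $a\in Q_\theta$, put
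\[
Z_{\theta,a}(v)=|\{i\in\theta:v_i=a\}|-\frac{|\theta|}{|Q_\theta|}.
\]
This defines a vector $Z(v)$ of bounded dimension. Write $y=\|Z(v)\|\le2n$. For $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant, let
\[
\Phi=\frac{\varepsilon}{n}\|Z\|^2,\qquad
\psi(u,v)=\frac{\phi(v,u)e^{-\Phi(v)}}{\sum_{v'\lessdot u}\phi(v',u)e^{-\Phi(v')}}.
\]
These weights lie in $[c/n,C/n]$ and sum to $1$ at each $u$. We claim that
\begin{equation}\label{eq:load}
\sum_u\psi(u,v)\le1-\frac kD+C\Bigl(\frac\varepsilon n+\frac1{\varepsilon n^2}\Bigr)-\frac{c\varepsilon y^2}{n^2}.
\end{equation}
Taking $\varepsilon=n^{-1/2}$ then proves the lemma.

Put $b(u,v')=\phi(v',u)/\phi^-(u)$ and $\delta_u=\sum_{v'\lessdot u}b(u,v')\bigl(\Phi(v')-\Phi(v)\bigr)$. Then $|\delta_u|\le C\varepsilon(y+1)/n\le1$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\psi(u,v)\le b(u,v)e^{\delta_u}\le b(u,v)\bigl(1+\delta_u+\delta_u^2\bigr).
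\end{equation}
We sum the three terms over $u\gtrdot v$.

\medskip\noindent\textit{The constant term.}
For an element $a$ of a factor of rank $h$, define
\[
\chi(a)=\sum_{a'\gtrdot a}\phi(a,a')\bigl(\phi^-(a')-\phi^-(a)\bigr)-\phi^-(a).
\]
By \eqref{eq:flow}, $\sum_a\chi(a)=\sum_a\phi^-(a)\bigl(\phi^-(a)-\phi^+(a)-1\bigr)=0$. Hence $\sum_i\chi(v_i)$ is a linear function of $Z(v)$, and is $O(y)$. Expanding $1/\phi^-(u)$ around $1/D$ gives
\[
\sum_ub(u,v)=\frac{\phi^+(v)}{D}-\frac{D+\sum_i\chi(v_i)}{D^2}+O(n^{-2})
=1-\frac kD+O\Bigl(\frac{y+1}{n^2}\Bigr).
\]

\medskip\noindent\textit{The linear term.}
We have $\sum_ub(u,v)\delta_u=\frac{2\varepsilon}{n}\langle Z(v),\xi\rangle+O(\varepsilon/n)$, where
\[
\xi=\sum_{u\gtrdot v}b(u,v)\Bigl(Z(u)-Z(v)+\sum_{v'\lessdot u}b(u,v')\bigl(Z(v')-Z(u)\bigr)\Bigr).
\]
Since $u$ and $v$ differ in one coordinate, replacing $u$ by $v$ in the inner sum changes it by $O(1/n)$. Therefore, up to $O(1/n)$, the vector $\xi$ is $1/D$ times the $\phi$-weighted sum of the increments of $Z$ over all upper and lower covers of $v$. That is,
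\[
\xi=-\frac{\mathcal LZ(v)}{D}+O(1/n),
\]
where $\mathcal L$ acts on each class as the Laplacian of the Hasse diagram with weights $\phi$. These diagrams are connected, the weights are positive, and each block of $Z(v)$ sums to zero. So $\langle Z(v),\mathcal LZ(v)\rangle\ge cy^2$, and
\[
\sum_ub(u,v)\delta_u\le\frac{C\varepsilon}{n}-\frac{c\varepsilon y^2}{n^2}.
\]

\medskip\noindent\textit{The quadratic term.}
This is $O(\varepsilon^2(y+1)^2/n^2)$, which is absorbed by the previous bound when $\varepsilon_0$ is small.

\medskip
Finally, for any fixed $c'>0$ we have $y+1\le c'\varepsilon y^2+O(1/\varepsilon)$. So \eqref{eq:load} follows from \eqref{eq:jensen}.\qed

\subsection{Proof of Lemma~\ref{lem:iso} for two middle ranks}\label{app:odd}

Let $R=2r+1$, $S\subseteq P_{r+1}$ and $|S|\le N/2$, and put $G=\Delta S$. We show that $\tau\ge cg/n$. We may assume that $g\le0.6N$. The argument combines a Lyapunov function with a local estimate, as in~\cite{BBCG}. The local estimate uses canonical paths~\cite{JS}.

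\medskip\noindent\textit{Step 1. Reduction to a core.}
Summing \eqref{eq:load} over $G$, with $\varepsilon=\varepsilon_0$, gives
\[
\tau\ge\frac c{n^2}\sum_{v\in G}\|Z(v)\|^2-\frac{Cg}{n}.
\]
The same inequality for $S=P_{r+1}$ shows that $\|Z\|^2$ has mean $O(n)$ on $P_r$. Define the \emph{core} to be $\{v\in P_r:\|Z(v)\|\le K\sqrt n\}$, for a large constant $K$. It has at least $0.9N$ elements, and $\tau\ge g/n$ if half of $G$ lies outside it. So we may assume that both $G$ and $P_r\setminus G$ contain at least $g/2$ core vertices.

Let $e$ be the number of edges of $\Sigma_r$ that leave $S\cup G$. All of them join $G$ to $P_{r+1}\setminus S$. Lemma~\ref{lem:weights} gives $ce/n\le\tau+Cgn^{-3/2}$. It therefore suffices to prove that $e\ge cg$.

\medskip\noindent\textit{Step 2. Random walks in $\Sigma_r$.}
For each type of factor, fix an atom, and fix a simple path in the Hasse diagram between each pair of elements. Call a coordinate of $v$ a \emph{switch} if it equals $\hat0$ or the chosen atom, and call it \emph{on} in the second case.

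A \emph{sweep of $I$} from $v\in P_r$ makes three independent uniform choices:
\begin{itemize}
\item a target $p_I\in\prod_{i\in I}Q_i$;
\item an ordering of $I$;
\item a maximal chain of subsets of the switches in $J$ that passes through the set of those switches that are on.
\end{itemize}
It then moves the coordinates in $I$, in the chosen order, to their targets along the fixed paths. Each upward step is followed by moving the set of on switches one place down the chain. Each downward step is preceded by moving that set one place up. This is a walk in $\Sigma_r$ that ends in $P_r$.

Let $m$ be the number of switches in $J$. Call the sweep \emph{good} if $m\ge n/(2t)$ and the number of on switches in $J$ stays within $K'\sqrt n$ of $m/2$. Here $K'$ is a large constant. A good sweep never runs off its chain. Sweeps of $J$ are defined symmetrically.

Start at a core vertex $v$, and run a sweep of $I$ followed by a sweep of $J$. Both are good with probability at least $0.9$ if $K'$ is large enough. Indeed, the switches used belong first to $v$ and then to $p_I$. By the definition of the core and Chebyshev's inequality, with probability close to $1$ they are sufficiently numerous and balanced to within $O(\sqrt n)$. For the same reason, the net rank changes $\rho(p_I)-\rho(v_I)$ and $\rho(p_J)+\rho(p_I)-r$ of the swept halves are $O(\sqrt n)$. Finally, when at most $n$ bounded numbers are randomly ordered, all partial sums stay within $O(\sqrt n)$ of the corresponding multiples of their mean, with probability close to $1$~\cite{Ser}.

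The endpoint of two good sweeps is determined by $p_I$, $p_J$ and the second chain, and the joint law of these does not depend on $v$. Hence there is a measure $\nu$ on $P_r$, of mass at most $1$ and independent of $v$, that dominates the law of the endpoint on the good event. One of $G$ and $P_r\setminus G$ has $\nu$-measure at most $1/2$. From each core vertex in that set, with probability at least $0.4$ both sweeps are good and the walk ends outside the set. Such a walk uses an edge that leaves $S\cup G$.

\medskip\noindent\textit{Step 3. Congestion.}
Run a sweep of $I$ from every vertex of $P_r$, each with mass $1$, and keep only the good sweeps. We claim that every edge is traversed with total mass $O(1)$, and that every endpoint receives mass $O(1)$.

Fix the ordering of $I$, the values $v_I$ and $p_I$, the set of switches in $J$, and the other coordinates in $J$. These data determine the number $b_0$ of switches that are on initially, and also the number at every later time. In particular, they determine whether the sweep is good. Summed over the $\binom m{b_0}$ starting vertices, the chain is uniformly distributed. So at any given time, a given set of $b$ on switches has mass $\binom m{b_0}/\binom mb=O(1)$. Likewise, a given edge that changes a switch has mass $O(1/n)$.

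Now sum over $v_I$ and average over $p_I$. While coordinate $i$ is being moved, the current vertex determines the targets of the earlier coordinates and the initial values of the later ones. The number of initial values of the earlier coordinates cancels the probability of their targets. Coordinate $i$ itself contributes a bounded factor. So the bounds $O(1)$ and $O(1/n)$ persist for each of the $O(1)$ steps spent on coordinate $i$. An edge in a direction $i\in I$ is used only during those steps, and an edge in a direction in $J$ is available at $O(n)$ steps. This proves the claim.

The second sweep starts with mass $O(1)$ at each vertex, so the claim applies to it as well. Together with Step~2, this gives $0.4\cdot g/2\le Ce$.\qed

\subsection{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

We follow Sapozhenko's two-stage approximation~\cite{Sap} (see also~\cite{Gal}), with the weights $\psi$ in place of regularity. Let $S$ be as in part (i), and put $G=\Delta S$ and $\overline S=P_{s+1}\setminus S$. We record a small amount of information that determines a container for $S$.

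By Lemma~\ref{lem:iso}, $g\le Cn\tau$. All loads are at most $1+\delta$, where $\delta=Cn^{-3/2}$. Write $\psi(S,v)=\sum_{u\in S}\psi(u,v)$. Then
\[
\sum_{v\in G}\bigl(1+\delta-\psi(S,v)\bigr)=\tau+\delta g\le2\tau.
\]
So the edges between $G$ and $\overline S$ have total weight at most $2\tau$, and there are at most $Cn\tau$ of them. Call $v\in G$ \emph{thin} if $\psi(S,v)<1/2$. At most $4\tau$ vertices are thin.

A vertex $v\in G$ that is not thin has at least $cn$ upper covers in $S$. Each of these has at least $cn$ lower covers obtained by changing a different coordinate, and all the resulting vertices are distinct. Thus the set $M(v)\subseteq G$ of vertices that share an upper cover in $S$ with $v$ has at least $cn^2$ elements.

\medskip\noindent\textit{Step 1. Locating $S$.}
Let $T\subseteq S$ be a maximal set with pairwise distances greater than $6$. The balls of radius $3$ around its elements are disjoint. Each contains either $cn^2$ vertices of $G$ or $cn$ thin vertices. Hence $|T|\le C\tau/n$. Since $S$ is linked, $T\cup\{z\}$ is connected when elements at distance at most $14$ are joined. So there are at most $\exp(C\tau n^{-1}\log n)$ choices for $T$. Record $T$.

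Everything recorded below lies within distance $9$ of $T$, and so in a known set of at most $n^C\tau$ vertices and edges. For $1/n\le\beta\le1$, there are at most $\exp(C\beta\tau\log n)$ ways to record at most $\beta\tau$ of these.

\medskip\noindent\textit{Step 2. A first approximation to $G$.}
Put each vertex of $G$ into a random set $U$ independently with probability $Cn^{-2}\log n$. The expected size of $U$ is $O(\tau n^{-1}\log n)$, and so is the expected number of edges from $U$ to $\overline S$. For large $C$, the expected number of vertices $v$ that are not thin and have $M(v)\cap U=\varnothing$ is at most $g/n^2$. By Markov's inequality, we can fix $U$ so that none of these three quantities exceeds four times its bound.

Record $U$ and the edges from $U$ to $\overline S$. They determine the set $S_0$ of upper covers of $U$ that lie in $S$, and hence the set $F=\Delta S_0\subseteq G$. If $M(v)$ meets $U$, then $v\in F$. Therefore $|G\setminus F|\le5\tau$.

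\medskip\noindent\textit{Step 3. An approximation to $S$.}
As long as some $u\in S$ has more than $\sqrt n$ lower covers outside $F$, record $u$ and add its lower covers to $F$. This happens at most $5\tau/\sqrt n$ times. Then
\[
S_1=\{u\in P_{s+1}:|\Delta\{u\}\setminus F|\le\sqrt n\}
\]
contains $S$, and there are at most $\exp(C\tau n^{-1/2}\log n)$ possible records so far. Each $u\in S_1\setminus S$ sends weight at least $1/2$ into $G$, so $|S_1\setminus S|\le4\tau$. Consequently, at most $4\tau\sqrt n$ edges join $S_1$ to $P_s\setminus G$.

\medskip\noindent\textit{Step 4. The two families.}
Let $F_1$ consist of $F$ and all $v\in P_s$ with more than $n^{7/8}$ upper covers in $S_1$. This set is determined by the record, and $|F_1\setminus G|\le4\tau n^{-3/8}$. Put $E=G\setminus F_1$. Sum the weights of the edges at $S_1$ according to whether they end in $G\setminus E$, in $E$, or outside $G$. This gives
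\[
|S_1|\le(1+\delta)(g-|E|)+Cn^{-1/8}|E|+C\tau n^{-1/2}\le g-\tfrac12|E|+C\tau n^{-1/2}.
\]
If $|E|\ge\tau n^{-1/4}$, then $|S_1|\le g-\tau n^{-1/4}/3$, and we put $S_1$ into $\cC_1$. Otherwise, record the symmetric difference of $G$ and $F_1$, which has at most $2\tau n^{-1/4}$ elements. This determines $G$, and hence the closed set $S$, which we put into $\cC_2$.\qed

\end{document}
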